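\documentclass[prd,twocolumn,aps,showpacs]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\begin{document}

\title{A Symmetry Gap for DSR Particles, with and without Noncommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rizzuti showed that one Lagrangian proposed for Doubly Special
Relativity is the ordinary relativistic particle in other
coordinates. We prove that symmetry alone forces such an
equivalence. First, a regular reparametrization-invariant
Lagrangian in four dimensions has at most nine point symmetries up
to total derivatives, and at most eight if its mass shell is
convex, unless it is locally the free particle in a space of
constant curvature wherever its shell is not a paraboloid. Both
bounds are sharp, and we obtain them in every dimension $n\geq4$.
Second, we allow arbitrary Poisson brackets and momentum-dependent
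transformations. A massive spinless particle with noncommuting
positions then has at most eight symmetries that preserve the
crossings of worldlines. This bound is also sharp. Homogeneity,
isotropy and the form of the symmetry algebra are not assumed.
\end{abstract}

\pacs{03.30.+p; 11.30.Cp; 02.40.-k}

\maketitle

Doubly Special Relativity (DSR) \cite{gac,ms} aims to keep the ten
symmetries of a free particle while its dispersion relation is
deformed by an energy scale $k$. The Magueijo-Smolin (MS) relation
\begin{equation}\label{ms}
E^2-\mathbf p^2=m^2\left(1-E/k\right)^2
\end{equation}
is a well-known example. Such models are defined in momentum space,
and their space-time description has to be supplied separately.

Ghosh \cite{sg} gave a Lagrangian that leads to (\ref{ms}).
Rizzuti \cite{r} showed that a rescaling of the coordinates and a
total derivative turn it into the Lagrangian of Special Relativity
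(SR), and argued that its noncommutative (NC) brackets have no
bearing on covariance. The construction of DSR in configuration
space was left open. We extend both points from that model to whole
classes. First, we find exactly how many symmetries a Lagrangian can
have before it is forced to be the ordinary one. Second, we show
that neither NC positions nor momentum-dependent transformations
avoid this conclusion for a massive particle, as long as observers
agree on which worldlines cross.

We first recall what is known. Modified dispersion relations lead to
Finsler Lagrangians \cite{gls}, on which DSR boosts act by
velocity-dependent transformations \cite{mig,abgll}. That these can
make the coincidence of events depend on the observer has been
raised as an objection \cite{su,h} and adopted as a principle
\cite{rl}. For the undeformed Poincar\'e algebra, covariance of
worldlines is the classical condition of \cite{cjs}.

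The closest general results are geometric. Put $D=n(n-1)/2$, where
$n$ is the dimension. Egorov \cite{eg} proved that the isometry
group of a non-Riemannian Finsler space has at most $D+2$
parameters. This concerns strict invariance, so it misses the
boosts of the Ghosh Lagrangian, which produce a total derivative.
We shall see that the bound fails when such terms are allowed.
Matveev \cite{mat} allowed them for positive definite Finsler
metrics, and proved that more than $D+1$ symmetries force the
Randers form. That proof uses the barycenter of the compact body
bounded by the mass shell, which a relativistic particle does not
have. Lagrangians modulo total derivatives were described as Cartan
geometries in \cite{mak}, and homogeneous hypersurfaces with
isotropy in affine four-space were classified in \cite{ee}.

\medskip
\textbf{First point.}

Let space-time be connected, of dimension $n=d+1\geq4$. Let
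$L(x,v)$, $v=\dot x$, be smooth and positively homogeneous of
degree one in $v$. Its domain is open, and the allowed velocities at
each event form a nonempty connected cone. We assume that $L$ is
\emph{regular}: $\partial^2L/\partial v\partial v$ has rank $d$. We
call $L$ \emph{massive} if this matrix is also semidefinite, as it
is in SR.

The momenta $p_\mu=\partial L/\partial v^\mu$ at $x$ fill an
immersed hypersurface $\Sigma_x$, the mass shell. Homogeneity gives
$v^\mu dp_\mu=0$ on it, so $v$ is its conormal. Its second
fundamental form is proportional to $dv^\mu dp_\mu$. This form is
nondegenerate, and it is definite exactly when $L$ is massive. We
call $x$ \emph{Newtonian} if $\Sigma_x$ lies in a paraboloid, as it
does for $E=\mathbf p^2/2m$.

A vector field $\xi(x)$ is a \emph{symmetry} if it changes $L$ by
the total derivative of a function $f(x)$, that is, if
\begin{equation}\label{K}
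\xi^\mu\partial_\mu L+v^\mu\left(p_\nu\,\partial_\mu\xi^\nu
-\partial_\mu f\right)=0 .
\end{equation}
The symmetries form a Lie algebra $\g$. We call $L$ \emph{standard}
in a region if
\begin{equation}\label{st}
L=\pm\sqrt{g_{\mu\nu}(x)v^\mu v^\nu}+v^\mu\partial_\mu\phi
\end{equation}
there, with $g$ a metric of constant curvature that absorbs the
mass. For Lorentzian $g$ and timelike $v$, this is the free particle
in Minkowski, de Sitter or anti-de Sitter space, up to a change of
coordinates and a total derivative. It has $D+n$ local symmetries.

\medskip
\textbf{Theorem 1.} \emph{Suppose that $\dim\g>D+3$, or that $L$ is
massive and $\dim\g>D+2$. Then $L$ is standard near every event
that is not Newtonian. Neither threshold can be lowered.}
\medskip

For $n=4$ the thresholds are $9$ and $8$. The Newtonian exception is
necessary, since the nonrelativistic free particle has twelve
symmetries \cite{nie}. The proof has six steps.

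(i) \emph{A vector field that maps worldlines to worldlines and
vanishes on an open set vanishes everywhere.} Let $U$ be the
interior of the zero set of $\xi$. Along a worldline, $\xi$ modulo
the tangent solves the linearized equations of motion. Hence $\xi$
is tangent to every worldline that meets $U$. If one worldline
through $x$ meets $U$, so do all those with nearby initial data.
Near $x$ the field $\xi$ is then parallel to an open set of
directions, so $x\in U$. If $U$ were not everything, some coordinate
ball in $U$ would have a boundary point $x\notin U$. A worldline
through $x$ transversal to the boundary sphere enters the ball,
which is a contradiction. We may therefore count symmetries in any
small region.

(ii) \emph{Orbits of tensors.} Let $SO(r,\mathbb C)$ act on a
nontrivial irreducible module. The projectivized module has exactly
one closed orbit $X$, that of the highest weight line \cite{fh}.
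Every other orbit contains $X$ in its boundary and so has larger
dimension. (We take from \cite{kt} the use of this fact for symmetry
gaps.) A highest weight vector is rescaled by a maximal torus.
Consequently the orbit of any nonzero \emph{vector} has dimension at
least $\dim X+1$.

For traceless symmetric tensors of positive rank, $X$ consists of
the powers of null covectors, and $\dim X=r-2$. For two-forms and
Weyl tensors, $X$ is the variety of null two-planes, and
$\dim X=2r-7$. When $r=4$ the last statement applies to the
self-dual and anti-self-dual parts separately, each with one family
of planes.

(iii) \emph{Affine symmetries of a shell.} Fix $x$. Around a point
of $\Sigma_x$, choose affine coordinates $(y^1,\dots,y^d,z)$ in
momentum space in which the shell is
\begin{equation}\label{nf}
z=\varphi(y)=\tfrac12h(y,y)+\tfrac16C(y,y,y)+O(|y|^4).
\end{equation}
A shear $y\to y+az$ makes $C$ traceless with respect to $h$. It is
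then the cubic form of affine geometry, up to normalization. The
Maschke-Pick-Berwald theorem \cite{ns} states that a connected
nondegenerate hypersurface of dimension at least two lies in a
quadric if its cubic form vanishes everywhere.

Suppose that $\Sigma_x$ does not lie in a quadric, and take a point
where $C\neq0$. An affine vector field that vanishes there is
\[
Y=(Ty+az)\cdot\partial_y+(b\cdot y+\lambda z)\,\partial_z .
\]
It is tangent to the shell when
$b\cdot y+\lambda\varphi=(Ty+a\varphi)\cdot\nabla\varphi$. The
linear terms give $b=0$. The quadratic terms give $T=\lambda/2+R$,
with $R$ antisymmetric for $h$. The cubic terms give
\begin{equation}\label{cub}
\lambda C(y,y,y)+6C(Ry,y,y)+6h(a,y)h(y,y)=0 .
\end{equation}
The first two terms are traceless, so $a=0$. Thus $R$ preserves the
line through $C$ and determines $\lambda$. In particular,
\begin{equation}\label{inj}
R=0\quad\Longrightarrow\quad Y=0 .
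\end{equation}

By (ii), the stabilizer of that line has codimension at least $d-2$
in $\mathfrak{so}(h)$. If $h$ is definite, the real tensor $C$ is
not a multiple of the cube of a null covector, and the codimension
is at least $d-1$. Let $\mathfrak a_x$ be the space of all affine
fields tangent to $\Sigma_x$. The value of such a field at our point
adds at most $d$ parameters, so
\begin{equation}\label{aff}
\dim\mathfrak a_x\leq\frac{d(d-1)}2+
\begin{cases}2&\text{in general},\\1&\text{if $L$ is massive}.\end{cases}
\end{equation}

(iv) \emph{If $\Sigma_x$ does not lie in a quadric, then}
\begin{equation}\label{red}
\dim\g\leq n+\dim\mathfrak a_x .
\end{equation}
If $\xi(x)=0$, Eq.~(\ref{K}) says that
$Y_\mu=p_\nu\partial_\mu\xi^\nu-\partial_\mu f$ belongs to
$\mathfrak a_x$. It remains to show that a symmetry is zero if
$\xi$, $\partial\xi$ and $\partial f$ all vanish at $x$. This is
false for the Newtonian particle, where
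$t^2\partial_t+tx^i\partial_i$ is a symmetry.

Differentiating (\ref{K}) with respect to $x^\nu$ at fixed $v$, we
get
\begin{align}
S_{\mu\nu}(p)v^\mu&=\text{terms linear in $\xi$ and $\partial\xi$},
\label{pr}\\
S_{\mu\nu}(p)&=p_\rho\,\partial_\mu\partial_\nu\xi^\rho
-\partial_\mu\partial_\nu f .\nonumber
\end{align}
We claim that a symmetric matrix $S(p)$, affine in $p$, is zero if
$S(p)v=0$ all along $\Sigma_x$.

Use the coordinates (\ref{nf}) at a point where $C\neq0$. The
conormal is $v=(-\nabla\varphi,1)$, equal to $v_0=(0,1)$ at the
origin. The affine field $Y=S(p)v_0$ vanishes at the origin. It is
tangent to the shell, because $v\cdot Sv_0=v_0\cdot Sv=0$. Since
$S(0)v_0=0$, the matrix $S(0)$ reduces to a symmetric $d\times d$
block $s$. The terms of $S(p)v=0$ linear in $y$ then show that $Y$
has $T=sh$. This is symmetric for $h$, so $R=0$. By (\ref{inj}),
$Y=0$ and hence $s=0$. Thus $S$ vanishes on the open part of the
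shell where $C\neq0$. That part lies in no hyperplane, which proves
the claim.

The matrices $S$ form a finite-dimensional space. Hence finitely
many velocities $v_j$ suffice to make the linear map
$S\mapsto\big(S(p(x,v_j))v_j\big)_j$ injective. It stays injective
at nearby events and has a smooth left inverse there. So (\ref{pr})
expresses all second derivatives of $\xi$ and $f$ linearly through
$\xi$ and $\partial\xi$. Along a curve,
$(\xi,\partial\xi,\partial f)$ therefore obeys a homogeneous linear
ordinary differential equation. If it vanishes at $x$, then $\xi=0$
near $x$, and everywhere by (i). This proves (\ref{red}).

Together, (\ref{aff}) and (\ref{red}) give $\dim\g\leq D+3$, and
$\dim\g\leq D+2$ for massive $L$. Under the hypothesis of the
theorem, every shell must therefore lie in a quadric.

(v) \emph{Quadric shells.} Cones and cylinders have degenerate $h$.
At a non-Newtonian event the quadric is thus
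\[
g^{\mu\nu}(p_\mu-A_\mu)(p_\nu-A_\nu)=1,
\]
with $g$ nondegenerate. Finitely many points $p(x,v_j)$ determine
the quadric, so the same holds at nearby events, with smooth $g$ and
$A$. Now $v^\mu$ is proportional to $g^{\mu\nu}(p_\nu-A_\nu)$, and
$L=p_\mu v^\mu$. Hence
\begin{equation}\label{ra}
L=\pm\sqrt{g(v,v)}+A_\mu v^\mu .
\end{equation}
The square root is not rational in $v$, so (\ref{K}) splits into
$\mathcal L_\xi g=0$ and $\mathcal L_\xi A=df$. Symmetries are
Killing fields that preserve $F=dA$.

As in \cite{mat}, we consider those that vanish at a given event.
They form a subalgebra of $\mathfrak{so}(g)$ of dimension at least
$D+3-n$, that is, of codimension at most $n-3$. Any tensor they
preserve has an $SO(n,\mathbb C)$ orbit of dimension at most $n-3$.
But by (ii), a nonzero covector, traceless symmetric tensor,
two-form or Weyl tensor has an orbit of dimension at least
\begin{equation}\label{orb}
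\min(n-1,\,2n-6)\geq n-2 .
\end{equation}
So $F$, the traceless Ricci tensor and the Weyl tensor vanish
throughout the region. By Schur's lemma $g$ has constant curvature,
and locally $A=d\phi$. This is (\ref{st}).

(vi) \emph{Sharpness.} For the massive case take Bogoslovsky's
Lagrangian \cite{bog,ggp} on the future light cone,
\begin{equation}\label{bo}
L=\ell^{\,b}\sigma^{1-b},\quad \ell=v^0-v^1,\quad
\sigma=\sqrt{v^\mu v_\mu},
\end{equation}
with $0<b<1$. Its Hessian
\[
(1-b)L\left[\frac{\mathrm{Hess}\,\sigma}{\sigma}
-b\left(\frac{d\ell}{\ell}-\frac{d\sigma}{\sigma}\right)^2\right]
\]
is negative semidefinite of rank $d$. The symmetries include $n$
translations, the $d(d-1)/2$ Lorentz generators that fix $\ell$, and
a boost along $x^1$ combined with a dilatation. Their number is
$D+2$.

For the general case put $w_i=dx_i/dt$ and take the action
\begin{equation}\label{ca}
\int\Big(w_1w_2+w_2^3+\frac12\sum_{a=3}^dw_a^2\Big)\,dt .
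\end{equation}
Its Hessian in $w$ has determinant $-1$. For $d=3$ its shell is a
variant of the Cayley surface that appears in \cite{ee}. Besides the
$n$ translations and the $(d-2)(d-3)/2$ rotations of the $x_a$, it
has the $2d-1$ symmetries
\begin{gather*}
t\partial_1,\quad t\partial_a,\quad t\partial_2-3x_2\partial_1,\quad
x_2\partial_a-x_a\partial_1,\\
6t\partial_t+2x_1\partial_1+4x_2\partial_2
+3\textstyle\sum_ax_a\partial_a ,
\end{gather*}
with $f=x_2,\ x_a,\ x_1,\ 0,\ 0$ respectively. The total is $D+3$.

A quadric shell gives either (\ref{ra}) or, for a paraboloid, a
quadratic form divided by a linear one. Neither example is of these
types. Indeed, (\ref{bo}) vanishes at a generic point of the light
cone with an exponent strictly between $0$ and $1/2$, and
(\ref{ca}) grows cubically in $w$. Theorem 1 is proved.

\medskip
Two consequences for DSR follow, with $n=4$. Consider first a
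translation-invariant model with dispersion relation
$\mathbf p^2=W(E)$, near a rest state: $W(E_0)=0$, $W'(E_0)>0$.
\emph{Unless $W'''\equiv0$, its only symmetries are the four
translations and the three rotations.} To see this, write an affine
field as $\delta E=a+bE+\mathbf c\cdot\mathbf p$,
$\delta\mathbf p=\boldsymbol\alpha+\boldsymbol\beta E+M\mathbf p$.
Tangency means $W'\delta E=2\mathbf p\cdot\delta\mathbf p$. The part
odd in $\mathbf p$ gives
\[
W'\mathbf c=2(\boldsymbol\alpha+\boldsymbol\beta E),
\]
so $\mathbf c=\boldsymbol\alpha=\boldsymbol\beta=0$ when
$W'''\not\equiv0$. The even part shows that the symmetric part of
$M$ is a multiple $\mu$ of the identity, and that
$(a+bE)W'=2\mu W$. This equation and its derivative at $E_0$ give
$a=-bE_0$ and $b=2\mu$. If $b\neq0$, then $W$ is linear, which is
excluded. Only the rotations remain. A quadric has at least six
affine symmetries, so (\ref{red}) applies and gives $\dim\g=7$.

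For (\ref{ms}) the function $W$ is quadratic, which explains the
equivalence found in \cite{r}. For the $\kappa$-Poincar\'e relation
$W=k^2(1-e^{-E/k})^2-m^2e^{-E/k}$ it is not, and no boost acts as a
point symmetry.

Next, let two massive species share nine or more symmetries, and
work near an event that is Newtonian for neither. By (\ref{orb}),
the part of $g_2$ that is traceless with respect to $g_1$ vanishes,
so $g_2=\lambda g_1$. The invariant covector $d\lambda$ vanishes for
the same reason. \emph{The two species therefore see the same
metric, up to a constant factor.} The MS metric for $0<m<k$ is
proportional to $dt^2-(1-m^2/k^2)\,d\mathbf x^2$ \cite{sg,mig}. Two
of these with different masses share only translations and
rotations. Hence no change of coordinates brings two MS species of
different mass to the form of SR at once.

\medskip
\textbf{Second point.}

We now take $n=4$ and no longer assume a Lagrangian. Following
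Souriau \cite{sou}, we describe a spinless particle on an open set
$P$ of pairs (event, direction of motion), with nonempty connected
fibers. This seven-dimensional manifold carries a closed two-form
$\omega$ of rank six. Its kernel is spanned by a vector field
$\Gamma$, which at $(x,v)$ projects to a positive multiple of $v$.
The integral curves of $\Gamma$ give the worldlines, and the inverse
of $\omega$ on a slice transversal to $\Gamma$ gives the Poisson
brackets. A Lagrangian yields $\omega=dp_\mu\wedge dx^\mu$.

Let $V$ be the bundle of vectors that change only the velocity, and
let $B$ be the restriction of $\omega$ to $V$. On a slice of
constant time, $V$ is tangent to the level sets of the $x^i$.
Therefore
\begin{equation}\label{B}
B=0\quad\Longleftrightarrow\quad\{x^i,x^j\}=0\ \text{at equal times}.
\end{equation}
Thus $B$ measures noncommutativity independently of any gauge. The
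NC Dirac brackets of \cite{sg} come from the choice of the slice
$x\cdot p=0$, in a model with $B=0$. Here we allow any $B$.

A \emph{canonical symmetry} is a vector field $Z$ on $P$ with
$\mathcal L_Z\omega=0$, counted modulo multiples of $\Gamma$. Its
projection $\delta(x,v)$ to space-time may depend on the velocity in
any way. Two worldlines that cross at $x$, with independent
velocities $v$ and $\bar v$, still cross to first order exactly when
\begin{equation}\label{loc}
\delta(x,v)-\delta(x,\bar v)\in\mathrm{span}(v,\bar v).
\end{equation}
We say that $Z$ \emph{preserves crossings} if this always holds.

We also need to say what ``massive'' means without a Lagrangian. Let
a prime denote the Lie derivative along $\Gamma$. If $u_a$ is a
frame of $V$, then $\Gamma,u_a,u_a'$ is a frame of $TP$. Indeed, in
coordinates $(t,x^i,w^i=dx^i/dt)$ with $t'=1$, we have
$(\partial/\partial w^i)'=-\partial_i$ modulo $V$. Write $u''=Ku'$
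modulo $V$ and $\Gamma$, and call the frame \emph{normal} if the
matrix $K$ is zero. This is Wilczynski's classical normalization
\cite{wil}.

The frame $Tu$ is normal when $2T'+TK=0$. So normal frames exist
locally, and any two differ by a matrix with $T'=0$. The linear map
$J:V\to TP$ given by $Ju_a=u_a'$ is therefore the same for all
normal frames. On $V$ define
\begin{equation}\label{H}
H(u,\bar u)=\tfrac12\left[\omega(Ju,\bar u)+\omega(J\bar u,u)\right].
\end{equation}
Now replace $\Gamma$ by $\rho\Gamma$, with $\rho>0$, keeping primes
for the old $\Gamma$. Modulo $\Gamma$,
\[
[\rho\Gamma,\rho^{-1/2}u_a]=\rho^{1/2}u_a'
-\tfrac12\rho^{-1/2}\rho'u_a .
\]
The terms in $u_a'$ cancel on differentiating again, so
$\rho^{-1/2}u_a$ is normal for $\rho\Gamma$. Thus $Ju$ becomes
$\rho Ju-\frac12\rho'u$ modulo $\Gamma$. Since $B$ is antisymmetric,
\begin{equation}\label{sc}
\Gamma\to\rho\Gamma\quad\Longrightarrow\quad H\to\rho H .
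\end{equation}
We call the model \emph{massive} if $H$ is definite. For a
Lagrangian model with $t'=1$ one finds
$H_{ij}=\partial p_i/\partial w^j$, so this agrees with the earlier
definition. On a compact set of states, every sufficiently small
smooth deformation of the massive particle of SR has this property.

\medskip
\textbf{Theorem 2.} \emph{A massive model with $B\neq0$ at some
point has at most eight independent canonical symmetries that
preserve crossings, and eight can occur. A massive model with nine
or more comes locally from a Lagrangian, which is standard near
every event that is not Newtonian.}
\medskip

We first show that (\ref{loc}) forces a point transformation. It
says that the lines $l_v=\delta(x,v)+\mathbb Rv$ in the tangent
space at $x$ meet in pairs. Let $\xi(x)$ be the intersection of two
nonparallel ones, $l_{v_1}$ and $l_{v_2}$. If
$v\notin\mathrm{span}(v_1,v_2)$, then $l_v$ meets both lines without
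lying in their plane, so it passes through $\xi(x)$. By continuity
every $l_v$ does. The field $\xi$ is smooth, because the two lines
vary smoothly with $x$. After adding a multiple of $\Gamma$ to $Z$
we have $\delta(x,v)=\xi(x)$. The flow of $Z$ then covers that of
$\xi$ and permutes the integral curves of $\Gamma$. These curves are
the tangent lifts of their projections, so $Z$ is the tangent lift
of $\xi$. In particular $Z$ preserves $V$, and step (i) applies.

Now work on a connected open subset of $P$ where $B\neq0$. Changing
the sign of $\omega$ if necessary, take $H$ positive. By (\ref{sc}),
there is exactly one choice of $\Gamma$ for which $B$ has unit norm
with respect to $H$. Every $Z$ preserves this $\Gamma$, and hence
$J$ and $H$. Define a Riemannian metric by declaring the sum
\[
TP=\mathbb R\Gamma\oplus V\oplus JV
\]
orthogonal, with $\Gamma$ of unit length, $H$ the metric on $V$, and
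$J$ an isometry. Every $Z$ is a Killing field of this metric.

A Killing field that vanishes at a point is determined by its
linearization there. For $Z$ the linearization annihilates $\Gamma$
and commutes with $J$, so it is determined by its action on $V$.
That action is an infinitesimal rotation of a three-dimensional
space which preserves the nonzero two-form $B$. Such rotations form
a one-dimensional space. Hence there are at most $7+1$ symmetries.

The bound is attained by the planar particle of \cite{dh} with a
third, commuting direction. With $q^i=x^i-w^it$ and $\theta\neq0$,
take
\begin{equation}\label{ex}
\omega=m\,dw^i\wedge dq^i+\theta\,dw^1\wedge dw^2 .
\end{equation}
Here $H_{ij}=m\delta_{ij}$ and $B=\theta\,dw^1\wedge dw^2$. Four
translations, three Galilean boosts and one rotation preserve
$\omega$.

With nine or more symmetries, then, $B\equiv0$. Restrict to the
product of a ball of events and a convex set of velocities $w$.
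The homotopy formula along straight segments in $w$ gives
$\omega=d\Theta+\omega_0$, where $\omega_0$ is a closed, hence
exact, form on the ball. Since $B=0$, the one-form $\Theta$ has no
$dw$ components. Thus $\omega=d(p_\mu dx^\mu)$ for some functions
$p_\mu(x,w)$.

The condition $\omega(\Gamma,V)=0$ reads
$v^\mu\partial p_\mu/\partial w^i=0$. So $L=p_\mu v^\mu$ has momenta
$p_\mu$, and it is regular and massive because its Hessian in $w$ is
$H$. For each $Z$, the form $\mathcal L_Z(p_\mu dx^\mu)$ is closed
and has no $dw$ components. It therefore equals $df(x)$, which is
(\ref{K}). Theorem 1 now applies, and Theorem 2 is proved.

\medskip
Some condition on $H$ is needed. The form
\[
\omega=dw^1\wedge dw^2+dq^1\wedge dq^2+dw^3\wedge dq^3
\]
has $B\neq0$ and $H=\mathrm{diag}(0,0,1)$. It admits ten point
symmetries: the six shifts of $q$ and $w$, the algebra
$\mathfrak{sl}(2,\mathbb R)$ acting on $(x^1,x^2)$, and
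$(1+t^2)\partial_t+tx^i\partial_i$, which rotates $q$ into $w$.

For the isotropic models with $W'''\not\equiv0$, the failure of
(\ref{loc}) cannot even be kept bounded, say by a Planck length. A
deformed boost has a charge $x^\mu Y_\mu(p)+\chi(p)$, where $Y$ is
tangent to the shell and changes the energy. The difference in
(\ref{loc}), taken modulo $v$ and $\bar v$, is then affine in $x$.
Suppose that its linear part vanished for all pairs of velocities.
Then $x^\mu Y_\mu$ would preserve crossings, and so would generate
one of the seven point symmetries. None of these changes the energy.
Hence, for every choice of $Y$ and $\chi$, there are two velocities
whose crossing worldlines are separated by an amount that grows
linearly as the crossing moves away from the origin in some
direction.

\medskip
In conclusion, the equivalence found in \cite{r} for one Lagrangian
is forced by symmetry. Consider a massive spinless particle with a
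non-Newtonian shell and ten symmetries that preserve crossings.
Whatever its brackets and whatever the algebra of those symmetries,
it is locally the ordinary particle in a space of constant
curvature. Nine symmetries already suffice, and eight do not. Within
this class, the configuration-space problem left open in \cite{r}
has only the undeformed solution. Our results do not cover spin,
higher derivatives, or laws in which the transformation of one
particle depends on the state of another. Nor do they exclude
relative locality \cite{rl}: they show that a truly deformed model
of the kind treated here must accept it or give up at least two
symmetries.

\end{document}
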